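\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Boundary property and nefness]
{A short proof of the boundary property and of the nefness of the moduli part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambro's theorem states that the moduli part of a klt-trivial fibration
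stabilizes on some birational model of the base, and is nef there.
We give a short proof, which allows boundaries with negative coefficients.

The moduli part is the minimum of a weight function over the extensions
of a valuation. Eliminating one variable at a time shows that this minimum
is piecewise linear, which gives the stabilization. The minimum is additive
in fiber products, and Koll\'ar's vanishing theorem then gives nefness.
We use no variations of Hodge structure, semi-stable or toroidal reduction,
or minimal models.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Consider an elliptic fibration with equation
$y^2=(x-x_1)(x-x_2)(x-x_3)$, where the $x_i$ are rational functions on the
base. The moduli part in Kodaira's canonical bundle formula is represented
by the divisor whose multiplicity at a valuation $v$ is
$$
-\frac{1}{2}\min_{i\ne j} v(x_i-x_j)
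$$
(Example~\ref{kod}). Only finitely many functions occur here, so the moduli
part stabilizes once we blow up the fractional ideal that they generate.
We show that there is a formula of the same kind in general, and that it
comes from a computation on the projective line.

We work over an algebraically closed field $k$ of characteristic zero.
Let $f\colon X\to Y$ be a proper surjective morphism of normal varieties,
and let $B$ be a $\Q$-divisor, not necessarily effective, with $K_X+B$
$\Q$-Cartier. Denote by $\bA(X,B)$ the discrepancy b-divisor. We call
$f\colon (X,B)\to Y$ a {\em klt-trivial fibration} ($K$-trivial
in~\cite{Amb}) if:
\begin{itemize}
\item[(1)] $(X,B)$ is klt over the generic point of $Y$.
\item[(2)] The sheaf $f_*\calO_X(\lceil \bA(X,B)\rceil)$ has rank one.
\item[(3)] $K_X+B+\frac{1}{r}(\varphi)=f^*D$ for some integer $r>0$, some
$\varphi\in k(X)^\times$ and some $\Q$-Cartier divisor $D$ on $Y$.
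\end{itemize}

Let $\sigma\colon Y'\to Y$ be a proper birational morphism (all models are
normal). Choose a proper birational model $X'\to X$ on which $f$ lifts to a
morphism $f'\colon X'\to Y'$, and let $K_{X'}+B_{X'}$ be the pull back of
$K_X+B$. For a prime divisor $P\subset Y'$, let $1-b_P$ be the largest $c$
for which $(X',B_{X'}+c{f'}^*P)$ is log canonical over the generic point of
$P$. The {\em discriminant} and the {\em moduli part} on $Y'$ are
$$
B_{Y'}=\sum_P b_PP,\qquad M_{Y'}=\sigma^*D-K_{Y'}-B_{Y'}.
$$
Our purpose is a new proof of the main result of~\cite{Amb}:

\begin{thm}[Ambro]\label{m}
For every klt-trivial fibration $f\colon (X,B)\to Y$ there is a proper
birational morphism $Y'\to Y$ such that, for all proper birational
$\nu\colon Y''\to Y'$:
\begin{itemize}
\item[(i)] $K_{Y'}+B_{Y'}$ is $\Q$-Cartier, and
$K_{Y''}+B_{Y''}=\nu^*(K_{Y'}+B_{Y'})$.
\item[(ii)] $M_{Y'}$ is $\Q$-Cartier and nef, and $M_{Y''}=\nu^*M_{Y'}$.
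\end{itemize}
\end{thm}

We do not assume that $Y$ is proper, and nef means non-negative on every
proper curve. Thus the statement contains both \cite[Theorem 0.2]{Amb} and
its relative form \cite[Theorem 2.5]{Amb}.

Part (i) is Shokurov's boundary property. The proof in~\cite{Amb}, which
builds on Kawamata~\cite{Kaw}, passes through cyclic covers and semi-stable
reduction in codimension one, and then uses base change and semi-positivity
for the canonical extension of a Hodge bundle. The extensions to log
canonical fibers in~\cite{Kol07,FG} also rest on variations of Hodge
structure. Shokurov~\cite[Theorem 1]{Sho} proved (i) for all generically log
canonical pairs with rational coefficients, by means of de Jong's semi-stable
alterations, local toric models and a blow-up algorithm. Given (i), Ambro,
Cascini, Shokurov and Spicer~\cite{ACSS} obtained nefness for effective $B$
from toroidal reduction, the Minimal Model Program and a cone theorem for
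foliations. Kim~\cite{Kim} obtained nefness from a singular metric with
vanishing Lelong numbers. We do not consider the deeper question of
semi-ampleness (see~\cite{BFMT}).

Our proof has three steps, all of which take place in the function fields.

(A) The fibration determines a relative pluricanonical form $\theta$. The
multiplicity of the moduli part at a valuation $v$ of $k(Y)$ is the least
weight $\mu_\theta(v)$ of $\theta$ at the extensions of $v$ to $k(X)$
(Proposition~\ref{dict}). This only rewrites the definition.

(B) Taking the minimum over extensions preserves piecewise linearity
(Theorem~\ref{elim}). For a finite field extension this is Gauss's lemma, and
for a simple transcendental extension it comes down to the ultrametric
inequality. This proves the stabilization.

(C) The $s$-th fiber power of the generic fiber has moduli part $sM$
(Lemma~\ref{prod}). Take a non-singular projective model $Z$ of the base on
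which $M$ is stable, and a very ample divisor $H$. Then
$K_Z+sM+(\dim Z+1)H$ is free whenever $sM$ is integral (Lemma~\ref{free}),
and therefore $M$ is nef.

Apart from textbook facts, we use two theorems: Hironaka's resolution and
Koll\'ar's vanishing. The latter needs only the Hodge theory of a single
projective variety. We never have to improve the degenerate fibers of $f$ or
of its fiber powers beyond taking an arbitrary log resolution.

Several of the ideas are borrowed. The reduction of (i) to finite morphisms
and to relative dimension one is Shokurov's~\cite{Sho}. We treat the two cases
differently, and the only curve that we need is the projective line. The
computation on the line is the familiar retraction of the Berkovich line onto
a finite tree. Jiao~\cite[\S 2.6]{Jiao} uses it, for another purpose, to
express the threshold of a divisor on $\mathbb P^1$ through differences of
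roots and ideals of coefficients. Up to normalization, the weight is that of
Musta\c{t}\u{a} and Nicaise~\cite{MN} (see also Temkin~\cite{Tem}). Brown and
Mazzon~\cite{BM} studied its behaviour in products by logarithmic geometry.
Fiber powers as a source of positivity are due to Viehweg~\cite{Vie}, and
their combination with vanishing and regularity to Koll\'ar~\cite{Kol86}
(see also~\cite{Fuj}).

\section{Preliminary}

A {\em function field} is a finitely generated extension $K$ of $k$
(canonical divisors always carry a subscript). We denote by $V(K)$ the set of
valuations $c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on
a model of $K$, together with the trivial valuation $0$. If $v$ has a centre
on a model carrying a $\Q$-Cartier divisor $D$, then $v(D)$ is computed from
a local equation at the centre. We use the following classical facts
\cite[Chapter VI]{ZS}.
\begin{itemize}
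\item[(V1)] Let $K$ have transcendence degree $n$. A non-trivial valuation
$K^\times\to\Q$ which is trivial on $k$ lies in $V(K)$ if and only if its
residue field has transcendence degree $n-1$. For function fields
$K\subseteq L$, restriction maps $V(L)$ to $V(K)$.
\item[(V2)] Let $L/K$ be finite, let $v\in V(K)$, and extend $v$ to a
valuation $\bar v$ of an algebraic closure $\bar K$. The extensions of $v$ to
$L$ lie in $V(L)$, and they are exactly the pull backs of $\bar v$ by the
$K$-embeddings $L\to\bar K$. If $L/K$ is Galois, they form one Galois orbit.
\item[(V3)] For $v\in V(K)$, variables $t=(t_1,\ldots,t_d)$ and weights
$\rho\in\Q^d$, the rule
$\sum c_mt^m\mapsto \min_m(v(c_m)+m\cdot\rho)$ defines an element of
$V(K(t))$, called a {\em Gauss extension} of $v$.
\end{itemize}

A transcendence basis $t$ of $L/K$ is {\em adapted} to $w\in V(L)$ if
$w|_{K(t)}$ is a Gauss extension of $w|_K$ in the variables $t$. We need the
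existence of adapted bases in two cases. If $w|_K\ne0$, lift a transcendence
basis of the extension of residue fields; by (V1) it has the right length. If
$K=k$ and $w\ne 0$, add a uniformizer to such a lift. If $w=0$, every basis is
adapted.

A non-zero top rational differential form $\omega$ of $K$ defines a function
on $V(K)$:
$$
a_\omega(c\cdot\ord_E)=c\,(1+\mult_E(\omega)),\qquad a_\omega(0)=0.
$$
Note that $a_{g\omega}(v)=a_\omega(v)+v(g)$. We write
$\dlog t=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_d}{t_d}$.

\begin{lem}\label{log}
Let $\eta$ be a top form of $K$, let $t$ be a transcendence basis of $L/K$,
and let $w\in V(L)$. Then
$$
a_{\eta\wedge\dlog t}(w)\ge a_\eta(w|_K),
$$
with equality if $t$ is adapted to $w$. In particular,
$a_\eta(w)=a_\eta(w|_K)$ if $L/K$ is finite.
\end{lem}

\begin{proof}
Suppose first that $K=k$ and $\eta=1$. We may assume $w=\ord_E$. Write
$t_i=\pi^{m_i}e_i$, with $\pi$ a uniformizer and the $e_i$ units. Since
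$dt_i/t_i=m_i\,d\pi/\pi+de_i/e_i$, the form $\dlog t$ has at most a simple
pole along $E$. This is the inequality.

Let $t$ be adapted. Then some $m_i$ is non-zero, because $w$ is non-trivial
on $k(t)$. A monomial substitution in $GL_d(\Z)$ keeps $t$ adapted and changes
$\dlog t$ at most by a sign, so we may assume $m_1\ne0$ and
$m_2=\cdots=m_d=0$. The restrictions $\bar t_2,\ldots,\bar t_d$ to $E$ are
then algebraically independent. The residue of $\dlog t$ along $E$ is
$m_1\dlog(\bar t_2,\ldots,\bar t_d)$, which is non-zero in characteristic
zero. Hence $a_{\dlog t}(w)=0$.

In general, let $v=w|_K$, choose a transcendence basis $u$ of $K/k$ adapted
to $v$, and write $\eta=g\dlog u$. By the first case $a_\eta(v)=v(g)$, so
$$
a_{\eta\wedge\dlog t}(w)=a_\eta(v)+a_{\dlog(u,t)}(w).
$$
Now apply the first case to the basis $(u,t)$ of $L/k$, which is adapted to
$w$ if $t$ is.
\end{proof}

A function $\Phi\colon\Q^m\to\Q$ is {\em piecewise linear} if
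$\Phi=\min_p\ell_p-\min_q\ell'_q$ for finitely many linear forms
$\ell_p,\ell'_q$ with rational coefficients. This class is closed under
rational linear combinations. It is also closed under minima, since
$$
\min(\Phi_1-\Phi_2,\Phi_3-\Phi_4)=
\min(\Phi_1+\Phi_4,\Phi_2+\Phi_3)-(\Phi_2+\Phi_4).
$$
Hence it is closed under composition. A function on $V(K)$ is {\em piecewise
linear} if it has the form $v\mapsto\Phi(v(g_1),\ldots,v(g_m))$, with $\Phi$
piecewise linear and $g_i\in K^\times$. Equivalently, it is a rational linear
combination of functions of the form $v\mapsto\min_i v(g_i)$.

\begin{lem}\label{car}
Let $\psi$ be a piecewise linear function on $V(K)$. Then there are a
non-singular projective model $Z$ of $K$ and a $\Q$-divisor $M$ on $Z$ such
that $\psi(v)=v(M)$ for all $v\in V(K)$.
\end{lem}

\begin{proof}
If the fractional ideal $\sum_i g_i\calO_Z$ is invertible, say equal to
$\calO_Z(-N)$, then $\min_iv(g_i)=v(N)$. So start with any projective model,
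blow up the finitely many fractional ideals which occur in $\psi$, and
resolve.
\end{proof}

Let $(X,B)$ be a log pair, with $K_X=(\omega)$. The {\em log discrepancy} of
a valuation $w$ with centre on $X$ is
$$
a(w;X,B)=a_\omega(w)-w(K_X+B).
$$
The multiplicity of $\bA(X,B)$ at $E$ is $a(\ord_E;X,B)-1$. Thus
$g\in k(X)^\times$ is a section of $\calO_X(\lceil\bA(X,B)\rceil)$ over an
open set $U$ if and only if
\begin{equation}\label{sec}
w(g)+a(w;X,B)>0\quad\mbox{for all } w\ne0 \mbox{ with centre on } U.
\end{equation}

\begin{lem}\label{snc}
Assume that $X$ is non-singular and that the fractional part $\{B\}$ has
simple normal crossings support. Then \eqref{sec} holds if and only if
$(g)+\lceil -B\rceil\ge0$ on $U$.
\end{lem}

\begin{proof}
The first condition says that $(X,B-(g))$ is klt on $U$. The second says that
the coefficients of $B-(g)$ on $U$ are less than one, so it follows from the
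first. Conversely, it gives $B-(g)\le\{B\}$ on $U$, and $(X,\{B\})$ is klt
\cite[Corollary 2.31]{KM}.
\end{proof}

The argument is local at the centre of $w$, so it applies as well with the
generic fiber of a dominant morphism in place of $U$. Finally, we state
Koll\'ar's vanishing theorem (it passes from $\mathbb C$ to $k$ by the
Lefschetz principle).

\begin{thm}[{\cite{Kol86}, \cite[Theorem 10.19]{Kol95}}]\label{van}
Let $h\colon W\to Z$ be a surjective morphism of non-singular projective
varieties. Let $N$ be a Cartier divisor with $N\sim_\Q K_W+\Delta$, where
$\Delta$ is a $\Q$-divisor with simple normal crossings support and
coefficients in $[0,1)$. Then $H^i(Z,h_*\calO_W(N)\otimes\calO_Z(A))=0$ for
every $i>0$ and every ample Cartier divisor $A$ on $Z$.
\end{thm}

\section{The moduli part as a minimal weight}

Let $K\subseteq L$ be function fields, of relative transcendence degree $d$.
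A valuation $w\in V(L)$ is {\em horizontal} if $w\ne 0$ and $w|_K=0$.

\begin{defn}
An {\em $r$-form} of $L/K$ is a non-zero element $\theta$ of
$(\Omega^d_{L/K})^{\otimes r}$. Choose a top form $\eta$ of $K$ and a
transcendence basis $t$ of $L/K$, and write $\theta=g\,(\dlog t)^{\otimes r}$.
The {\em weight} of $\theta$ at $w\in V(L)$ and its {\em minimal weight} at
$v\in V(K)$ are
$$
\wt_\theta(w)=\frac1r w(g)+a_{\eta\wedge\dlog t}(w)-a_\eta(w|_K),
\qquad
\mu_\theta(v)=\inf_{w|_K=v}\wt_\theta(w).
$$
We call $\theta$ {\em admissible} if
$$
\{e\in L^\times;\ w(e)+\wt_\theta(w)>0\mbox{ for all horizontal }w\}=K^\times.
$$
\end{defn}

The weight does not depend on $\eta$. Nor does it depend on $t$, since a change
of basis multiplies $\eta\wedge\dlog t$ by some $J\in L^\times$, and $g$ by
$J^{-r}$. Lemma~\ref{log} now reads
\begin{equation}\label{wt}
\wt_\theta(w)\ge\frac1r w(g),\quad
\mbox{with equality if $t$ is adapted to $w$.}
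\end{equation}

Let $F$ be a non-singular proper model of $L$ over $K$ on which
$B_F=-\frac1r(\theta)$ has simple normal crossings support. The horizontal
valuations are the non-trivial ones with centre on $F$, and their weights are
their log discrepancies with respect to $(F,B_F)$. By Lemma~\ref{snc},
$\theta$ is admissible if and only if, as subsets of $L$,
\begin{equation}\label{adm}
H^0(F,\lceil -B_F\rceil)=K.
\end{equation}

\begin{prop}\label{dict}
Let $f\colon(X,B)\to Y$ be a klt-trivial fibration. Put $K=k(Y)$ and
$L=k(X)$. Write $K_Y=(\eta)$ and $K_X=(\eta\wedge\xi)$, with
$\xi\in\Omega^d_{L/K}$. Then $\theta=\varphi\,\xi^{\otimes r}$ is admissible,
and
$$
\mult_P(M_{Y'})=\mu_\theta(\ord_P)
$$
for every proper birational morphism $\sigma\colon Y'\to Y$ and every prime
divisor $P$ on $Y'$.
\end{prop}

\begin{proof}
We may replace $(X,B)$ by a crepant log resolution. Let $F$ be the generic
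fiber of $f$. By (3), $B|_F=-\frac1r(\theta)$. The space
$H^0(F,\lceil-B|_F\rceil)$ contains $K$ by (1), and it has dimension one by
(2) and Lemma~\ref{snc}. So \eqref{adm} holds.

Let $w\in V(L)$, and suppose that $v=w|_K$ has a centre on $Y$. Then $w$ has a
centre on $X$, since $f$ is proper, and (3) gives
$$
a(w;X,B)=a_{\eta\wedge\xi}(w)+\frac1r w(\varphi)-v(D)
=\wt_\theta(w)+a_\eta(v)-v(D).
$$
The pair $(X',B_{X'}+c{f'}^*P)$ is log canonical over the generic point of $P$
if and only if $a(w;X,B)\ge c$ for all $w$ with $w|_K=\ord_P$, because by (1)
the horizontal valuations impose no condition. Therefore
$$
1-b_P=\mu_\theta(\ord_P)+1+\mult_P(K_{Y'}-\sigma^*D),
$$
which is the claimed formula.
\end{proof}

In these terms, Theorem~\ref{m} becomes a statement about fields:

\begin{thm}\label{main}
Let $\theta$ be an admissible $r$-form of $L/K$.
\begin{itemize}
\item[(a)] The infimum defining $\mu_\theta(v)$ is attained for every $v$,
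and $\mu_\theta$ is piecewise linear.
\item[(b)] Let $M$ be a $\Q$-divisor on a non-singular projective model $Z$ of
$K$ such that $\mu_\theta(v)=v(M)$ for all $v$. Then $M$ is nef.
\end{itemize}
\end{thm}

\section{Elimination of variables}

This section proves Theorem~\ref{main}(a). We say that
$\alpha\colon V(L)\to\Q$ is a {\em discrepancy function} of $L$ if
$\alpha-a_\omega$ is piecewise linear for one, and hence for every, top form
$\omega$ of $L$.

\begin{thm}\label{elim}
Let $K\subseteq L$ be function fields, and let $\alpha$ be a discrepancy
function of $L$ such that $\alpha(w)\ge0$ whenever $w|_K=0$. Then the minimum
$$
\alpha_K(v)=\min_{w|_K=v}\alpha(w)
$$
exists for every $v\in V(K)$, and $\alpha_K$ is a discrepancy function of $K$.
\end{thm}

We will reduce this to the following fact.

\begin{lem}\label{pl}
Let $G(\rho,z)$ be a piecewise linear function on $\Q\times\Q^m$ such that
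$G(\rho,0)\ge0$ for all $\rho$. Then $\min_\rho G(\rho,z)$ exists for every
$z$, and is a piecewise linear function of $z$.
\end{lem}

\begin{proof}
Write $G=\min_p\ell_p-\min_q\ell'_q$. Whenever two of these linear forms have
different coefficients of $\rho$, equate them and solve for $\rho$. This gives
finitely many linear forms $\lambda_j(z)$, to which we add $\lambda_0=0$. For
fixed $z$, the function $G(\cdot,z)$ is affine on each of the closed segments
and half-lines into which the points $\lambda_j(z)$ divide $\Q$. It is bounded
below, since $G$ is Lipschitz and $G(\cdot,0)\ge0$. Hence its minimum exists
and equals $\min_jG(\lambda_j(z),z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elim}]
We begin with two reductions. First, if $K\subseteq K'\subseteq L$ and the
theorem holds for $\alpha$ over $K'$, then $\alpha_{K'}$ is non-negative at
the valuations trivial on $K$. If the theorem also holds for $\alpha_{K'}$
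over $K$, then it holds for $\alpha$ over $K$, with
$\alpha_K=(\alpha_{K'})_K$. So it suffices to treat finite extensions and the
extension $K(t)/K$ in one variable.

Second, we may always replace $L$ by a finite extension $L'$. Indeed,
$w'\mapsto\alpha(w'|_L)$ is a discrepancy function of $L'$ by
Lemma~\ref{log}, and $V(L')\to V(L)$ is surjective.

Fix a top form $\eta$ of $K$. We write $v=w|_K$ throughout.

{\em Step 1: $L/K$ is finite.} We may assume that it is Galois, with group
$\Gamma$. Write $\alpha=a_\eta+\chi$, with $\chi$ piecewise linear. By (V2)
and Lemma~\ref{log},
$$
\alpha_K(v)=a_\eta(v)+\psi(w),\quad\mbox{where }
\psi(w)=\min_{\gamma\in\Gamma}\chi(w\circ\gamma).
$$
The function $\psi$ is piecewise linear on $V(L)$, and equal to its own
average over $\Gamma$. By linearity, it is enough to show that the average of
any function $\min_i w(g_i)$ is a piecewise linear function of $v$. Consider
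the polynomial
$$
\prod_{\gamma\in\Gamma}\Big(\sum_i\gamma(g_i)T^i\Big)=\sum_jc_jT^j\in K[T].
$$
Gauss's lemma gives what we need:
$$
\sum_{\gamma\in\Gamma}\min_i w(\gamma(g_i))=\min_{c_j\ne0}v(c_j).
$$

{\em Step 2: $L=K(t)$.} The piecewise linear function
$\alpha-a_{\eta\wedge dt}$ involves finitely many elements of $K(t)$. Their
numerators and denominators split into linear factors over a finite extension
$K'$ of $K$. Replace $L$ by $K'(t)$. By Step 1 and the first reduction, we may
then assume $K'=K$. Thus
$$
\alpha(w)=a_{\eta\wedge dt}(w)+
\Phi\big(v(c_1),\ldots,v(c_l),w(t-x_1),\ldots,w(t-x_m)\big),
$$
where $\Phi$ is piecewise linear, $c_1,\ldots,c_l\in K^\times$, $m\ge1$, and
$x_1,\ldots,x_m\in K$ are distinct.

Given $w$, choose $i$ such that $\rho=w(t-x_i)$ is maximal. Then
\begin{align}
w(t-x_j)&=\min(\rho,v(x_i-x_j))\quad\mbox{for }j\ne i,\label{e1}\\
a_{\eta\wedge dt}(w)&\ge a_\eta(v)+\rho.\label{e2}
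\end{align}
To see \eqref{e1}, write $t-x_j=(t-x_i)+(x_i-x_j)$. The claim is clear if the
two summands have different values, and otherwise it follows from the
maximality of $\rho$. The inequality \eqref{e2} is Lemma~\ref{log} for the
basis $t-x_i$.

Conversely, given any $v\in V(K)$, any $i$ and any $\rho\in\Q$, let
$w_{i,\rho}$ be the Gauss extension of $v$ in the variable $t-x_i$ with weight
$\rho$. It satisfies \eqref{e1} by definition, and it satisfies \eqref{e2}
with equality by Lemma~\ref{log}.

Let $z(v)$ be the vector formed by $v(c_1),\ldots,v(c_l)$ and all the
$v(x_i-x_j)$, $i\ne j$. Substituting \eqref{e1} in $\rho+\Phi$, we obtain
piecewise linear functions $G_1,\ldots,G_m$, independent of $v$, such that
$$
\alpha(w_{i,\rho})=a_\eta(v)+G_i(\rho,z(v)).
$$
By \eqref{e1} and \eqref{e2}, every $w$ over $v$ satisfies
$\alpha(w)\ge\alpha(w_{i,\rho})$ for some $i$ and $\rho$. Taking $v=0$, the
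hypothesis on $\alpha$ gives $G_i(\rho,0)\ge0$ for all $\rho$. By
Lemma~\ref{pl},
$$
\alpha_K(v)=a_\eta(v)+\min_i\min_\rho G_i(\rho,z(v))
$$
exists and is a discrepancy function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Write $\theta=g\,(\dlog t)^{\otimes r}$. Then
$$
\alpha(w)=\wt_\theta(w)+a_\eta(w|_K)=a_{\eta\wedge\dlog t}(w)+\frac1r w(g)
$$
is a discrepancy function. It vanishes at $w=0$, and it is positive at
horizontal valuations by admissibility (take $e=1$). Theorem~\ref{elim}
applies, and $\mu_\theta=\alpha_K-a_\eta$.
\end{proof}

\begin{exmp}\label{kod}
Let $L=K(x,y)$, where $y^2=(x-x_1)(x-x_2)(x-x_3)$ with distinct $x_i\in K$,
and let $\theta=dx/y$. The weight depends only on the restriction of a
valuation to $K(x)$, and above $w_{i,\rho}$ it equals
$$
\frac{\rho}{2}-\frac12\sum_{j\ne i}\min(\rho,v(x_i-x_j)).
$$
Let $\delta=\min_{i\ne j}v(x_i-x_j)$. This function of $\rho$ has slope
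$-\frac12$ for $\rho<\delta$ and non-negative slopes for $\rho>\delta$. Hence
$\mu_\theta(v)=-\delta/2$. If the cubic is $x^3+px+q$, we obtain
$12\mu_\theta(v)=-\min(v(p^3),v(q^2))$. This is Kodaira's formula
$\calO(12M)\simeq J^*\calO_{\mathbb P^1}(1)$, where $J$ is the $J$-invariant.
\end{exmp}

\section{Fiber products and nefness}

This section proves Theorem~\ref{main}(b), and then Theorem~\ref{m}.

\begin{lem}\label{prod}
Let $\theta_1,\theta_2$ be admissible $r$-forms of $L_1/K$ and $L_2/K$. Then
there are a function field $L\supseteq K$ and an admissible $r$-form $\theta$
of $L/K$ such that $\mu_\theta=\mu_{\theta_1}+\mu_{\theta_2}$.
\end{lem}

\begin{proof}
Choose models $(F_i,B_{F_i})$ as in \eqref{adm}. Then
$\lceil-B_{F_i}\rceil\ge0$ and $H^0(F_i,\calO_{F_i})=K$, so $F_i$ is
geometrically integral. Hence $F=F_1\times_KF_2$ is a non-singular proper
variety over $K$, and $L_1\otimes_KL_2$ is a domain whose fraction field $L$
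is the function field of $F$. Let $\theta$ be the exterior product of
$\theta_1$ and $\theta_2$. That is, if $t_i$ is a transcendence basis of
$L_i/K$ and $\theta_i=g_i(\dlog t_i)^{\otimes r}$, then
$$
\theta=g_1g_2\,(\dlog(t_1,t_2))^{\otimes r}.
$$
The divisor $B_F=-\frac1r(\theta)$ is the sum of the pull backs of $B_{F_1}$
and $B_{F_2}$. It has simple normal crossings support, and $\lceil-B_F\rceil$
is the sum of the pull backs of the $\lceil-B_{F_i}\rceil$. The K\"unneth
formula gives \eqref{adm}, so $\theta$ is admissible.

The three minimal weights vanish at $v=0$, so fix $v\ne0$. Let $w\in V(L)$
extend $v$, put $w_i=w|_{L_i}$, and choose $t_i$ adapted to $w_i$. By
\eqref{wt},
\begin{equation}\label{sum}
\wt_\theta(w)\ge\frac1r w(g_1g_2)=\wt_{\theta_1}(w_1)+\wt_{\theta_2}(w_2),
\end{equation}
with equality if $(t_1,t_2)$ is adapted to $w$. Thus
$\mu_\theta(v)\ge\mu_{\theta_1}(v)+\mu_{\theta_2}(v)$.

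For the opposite inequality, let $w_i\in V(L_i)$ be arbitrary extensions of
$v$, with adapted bases $t_i$. It is enough to find a common extension
$w\in V(L)$ to which $(t_1,t_2)$ is adapted. Let $w'$ be the Gauss extension
of $w_1$ to $L'=L_1(t_2)$ with weights $w_2(t_2)$. It agrees with $w_2$ on
$K(t_2)$, and $(t_1,t_2)$ is adapted to it. Extend $w'$ to a valuation
$\bar w$ of an algebraic closure $\bar L'$. By (V2), $w_2$ is the pull back of
$\bar w$ by some $K(t_2)$-embedding $L_2\to\bar L'$.

The ring $L'\otimes_{K(t_2)}L_2$ is a localization of the domain
$L_1\otimes_KL_2$ and is finite over the field $L'$, so it equals $L$. Hence
the embedding of $L_2$ extends to an $L'$-embedding $L\to\bar L'$. The pull
back of $\bar w$ to $L$ is the required valuation $w$.
\end{proof}

\begin{lem}\label{free}
Let $\theta$, $Z$ and $M$ be as in Theorem~\ref{main}(b), and assume that $M$
is integral. Let $n=\dim Z$, and let $H$ be a very ample divisor on $Z$. Then
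the linear system $|K_Z+M+(n+1)H|$ is base point free.
\end{lem}

\begin{proof}
Write $K_Z=(\eta)$ and $\theta=g\,(\dlog t)^{\otimes r}$. Choose a
non-singular projective model $W$ of $L$, with a morphism $h\colon W\to Z$
inducing $K\subseteq L$, such that
$$
B_W=-(\eta\wedge\dlog t)-\frac1r(g)
$$
has simple normal crossings support. Then $K_W+B_W\sim_\Q0$, and
$$
a(w;W,B_W)=\wt_\theta(w)+a_\eta(w|_K)\quad\mbox{for all }w\in V(L).
$$
We claim that
$$
h_*\calO_W(\lceil-B_W\rceil)=\calO_Z(K_Z+M).
$$

Let $U\subseteq Z$ be a non-empty open set. By Lemma~\ref{snc}, a function
$e\in L^\times$ is a section of the left hand side over $U$ if and only if
$$
w(e)+\wt_\theta(w)+a_\eta(w|_K)>0
$$
for all $w\ne0$ such that $w|_K$ has a centre on $U$. Since $\theta$ is
admissible, the inequalities for horizontal $w$ say exactly that $e\in K$. In
the remaining ones, we take the minimum over all $w$ with a given restriction
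$v$. It is attained, by Theorem~\ref{main}(a), so these inequalities say that
$$
v(e)+v(M)+a_\eta(v)>0\quad\mbox{for all }v\ne0\mbox{ with centre on }U.
$$
But $v(M)+a_\eta(v)=a(v;Z,-K_Z-M)$, and $K_Z+M$ is integral. By
Lemma~\ref{snc} again, the last condition means that $(e)+K_Z+M\ge0$ on $U$.
This proves the claim.

Since $\lceil-B_W\rceil\sim_\Q K_W+\{B_W\}$, Theorem~\ref{van} gives
$$
H^i(Z,K_Z+M+(n+1-i)H)=0\quad\mbox{for }1\le i\le n.
$$
So $\calO_Z(K_Z+M+(n+1)H)$ is $0$-regular in the sense of Castelnuovo and
Mumford, and is therefore globally generated \cite[Theorem 1.8.5]{Laz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Fix a very ample divisor $H$ on $Z$. Let $s$ be a positive integer such that
$sM$ is integral. By Lemma~\ref{prod}, the function $v\mapsto v(sM)$ is the
minimal weight of some admissible form. By Lemma~\ref{free}, every curve
$C\subset Z$ satisfies
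$$
(K_Z+sM+(n+1)H)\cdot C\ge0.
$$
Dividing by $s$ and letting $s\to\infty$, we obtain $M\cdot C\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m}]
Let $\theta$ be the admissible form of Proposition~\ref{dict}. By
Theorem~\ref{main} and Lemma~\ref{car}, there is a nef $\Q$-divisor $M$ on a
non-singular projective model $Z$ of $k(Y)$ such that $\mu_\theta(v)=v(M)$ for
all $v$. Let $Y'$ be the normalization of the closure of the graph of
$Y\dashrightarrow Z$, with projections $\sigma\colon Y'\to Y$ and
$p\colon Y'\to Z$. The morphism $\sigma$ is proper and birational.

Let $\nu\colon Y''\to Y'$ be any proper birational morphism, possibly the
identity. Proposition~\ref{dict} gives $M_{Y''}=\nu^*p^*M$, and consequently
$$
K_{Y''}+B_{Y''}=\nu^*(\sigma^*D-p^*M).
$$
Since $D$ and $M$ are $\Q$-Cartier and $p^*M$ is nef, (i) and (ii) follow.
\end{proof}

\end{document}
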